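\documentclass[a4paper, 11pt, oneside]{amsart}

\title[Hermite--Einstein metrics in adiabatic classes]{A Short Construction of Hermite--Einstein Metrics in Adiabatic Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage[UKenglish]{babel}
\usepackage{amssymb, mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, linkcolor=blue, citecolor=cyan]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcG}{\mathcal G}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
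\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Lam showed that a solution of the family Hermite--Einstein equation gives rise to Hermite--Einstein metrics in adiabatic classes on a product of compact K\"ahler manifolds. We give a short proof of this theorem, using only linear elliptic theory and a contraction argument. The contraction takes place in a norm built from the scalar Green's function, in which no constant depends on the adiabatic parameter. A single correction of the initial metric is therefore enough, and no uniform Schauder estimates are needed. The proof also removes two of the original hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

The canonical metrics on a holomorphic vector bundle over a compact K\"ahler manifold \((M,\omega)\) are the \emph{Hermite--Einstein} metrics, the solutions of
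\[i\Lambda_\omega F_h = c\id, \qquad c\in\R.\]
In \cite{Lam25}, Lam introduced a counterpart of this equation for bundles on \(X\) varying over a base \(B\). He proved that its solutions produce Hermite--Einstein metrics on \(X\times B\) when the base is made very large. The purpose of this paper is to give a simpler proof of that result.

\subsection{Family Hermite--Einstein metrics}
\label{subsec:setup}

Let \((X,\omega_X)\) and \((B,\omega_B)\) be compact connected K\"ahler manifolds without boundary. Subscripts \(V\) and \(H\) denote components along \(X\) and \(B\), and \(\Lambda_V\), \(\Lambda_H\) are the contractions with \(\omega_X\), \(\omega_B\). Fix a holomorphic bundle \(\mcE=(E,\delbar_0)\) on \(X\times B\), and a Hermitian metric \(h\) whose restriction to each \(\mcE_b=\mcE|_{X\times\{b\}}\) is Hermite--Einstein. Fix also a smooth curve of integrable Dolbeault operators
\[\delbar_s=\delbar_0+\alpha(s), \qquad \alpha(s)=sa+O(s^2).\]

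On each fibre \(X\times\{b\}\), let \(p\) be the \(L^2\)-orthogonal projection onto the trace-free elements of \(H^0(X,\End\mcE_b)\). Put
\[\nu(a)=-p\big(\Lambda_V(A\wedge A)\big), \qquad A=a-a^*.\]
This is the moment map of \cite[Sections 1.1 and 4]{Lam25}, which is determined, sign included, by the fibrewise expansion \(p(i\Lambda_VF_{h,\delbar_s})=-s^2i\nu(a)+O(s^3)\); see Lemma \ref{lem:expansion}. The \emph{family Hermite--Einstein equation} with coupling constant \(\lambda>0\) is
\begin{equation}
\label{eqn:fhe}
p(i\Lambda_HF_{h,\delbar_0})-i\lambda\nu(a)=0.
\end{equation}
We write \(\Aut(\mcE,a_V)\) for the group of automorphisms of \(\mcE\) which commute with \(a_V\).

\subsection{Results}

\begin{theorem}
\label{thm:main}
In the setting above, assume that
\begin{enumerate}[(i)]
\item \(h\) solves \eqref{eqn:fhe},
\item \(\Aut(\mcE,a_V)=\C^*\cdot\id\),
\item \(\delbar_{0,V}^*a_V=0\).
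\end{enumerate}
Then for all \(k\gg0\) and \(s^2=\lambda k^{-1}\), the bundle \((E,\delbar_s)\) has a Hermite--Einstein metric \(h_k\) with respect to \(\omega_k=\omega_X+k\omega_B\). These metrics can be chosen to converge uniformly to \(e^{2\phi}h\) as \(k\to\infty\), for some \(\phi\in C^\infty(B,\R)\).
\end{theorem}

This contains \cite[Theorem 6.1]{Lam25}, which is the precise form of \cite[Theorem 1.1]{Lam25}. That theorem assumes (i)--(iii) and two further conditions which we do not need: that \(\dim H^0(X,\End\mcE_b)\) is independent of \(b\), and that \((E,\delbar_s)\) is simple. The abbreviated statement in the introduction of \cite{Lam25} does not repeat (iii), but Example \ref{ex:gauge} shows that (i) and (ii) alone are insufficient.

The proof rests on a general perturbation result.

\begin{theorem}[Theorem \ref{thm:perturbation}]
\label{thm:intro-perturbation}
Let \((\mcE,h)\) be a Hermitian holomorphic bundle on a compact connected K\"ahler manifold. Suppose that the scalar Green's function is bounded below by \(-\Gamma\), and that Hermitian endomorphisms orthogonal to \(\id\) satisfy a Poincar\'e inequality with constant \(P\). If \(\sup|i\Lambda F_h-c\id|\) is less than an explicit positive number depending only on \(\Gamma\) and \(P\), then \(\mcE\) has a Hermite--Einstein metric uniformly close to \(h\).
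\end{theorem}

No bound on curvature or injectivity radius enters. We may therefore apply this to the collapsing metrics \(k^{-1}\omega_k\), for which \(\Gamma\) and \(P\) turn out to be independent of \(k\). It remains to make the error smaller than a \emph{fixed} constant, and \eqref{eqn:fhe} lets us do this in one step.

\subsection{Relation to prior work}

Lam's proof follows the adiabatic scheme of Hong \cite{Hon99} and Fine \cite{Fin04}, in the form developed in \cite{DS21, Ort23} and, for bundles, by Sektnan--Tipler \cite{ST24}. It inverts the linearisation of \eqref{eqn:fhe} on a direct image bundle over \(B\), and uses this to build approximate solutions to every order. It then tracks the dependence on \(k\) of elliptic and non-linear estimates in higher Sobolev spaces, in order to apply a quantitative implicit function theorem. We need none of these steps. In return, we do not obtain higher order expansions of \(h_k\).

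Two ideas are retained from \cite[Section 6]{Lam25}, and are proved again here. Our approximate solution is Lam's first correction, except that we solve the fibrewise equation only up to a small error, by a partition of unity. The Poincar\'e inequality, and the use of (iii) in it, also come from that paper. We prove it by compactness, without splitting the space of endomorphisms. These two changes are what allow \(\dim H^0(X,\End\mcE_b)\) to jump. The results of \cite{Lam25} on the parabolic flow and the Dirichlet problem are independent of the adiabatic theorem, and are not treated here.

Norms given by the supremum of a Green potential were introduced into four-dimensional gauge theory by Taubes \cite{Tau88}, to obtain estimates which are uniform in the connection; see also \cite{Don93, Fee01}. Section \ref{sec:perturbation} adapts his idea to Hermitian metrics, in any dimension. Its contraction argument is an elliptic analogue of one used by Tevzadze \cite{Tev08} for backward stochastic differential equations with quadratic growth. Heat kernels are a standard source of uniform bounds on Green's functions, as in \cite{BS94}. Finally, Fu--Zhang \cite{FZ26} use a Poincar\'e inequality and Moser iteration to compare exact and approximate Hermite--Einstein metrics on a collapsing product of elliptic curves. There the error is exponentially small, and the exact metric is supplied by the Donaldson--Uhlenbeck--Yau theorem \cite{Don85, UY86}. We do not use that theorem.

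\subsection{Outline}

Section \ref{sec:prelim} lists the standard facts which we use. In Section \ref{sec:perturbation} we prove Theorem \ref{thm:intro-perturbation}, and in Section \ref{sec:total-space} we deduce Theorem \ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

Let \((M,\omega)\) be a compact connected K\"ahler manifold, and \((\mcE,h)\) a Hermitian holomorphic bundle of rank \(r\) on \(M\). \emph{All volume measures in this paper are normalised to have total mass one.} Endomorphisms carry the pointwise norm \(|u|^2=\tr(uu^*)\), which dominates the operator norm.

\subsection{Chern connections}

We refer to \cite{Kob87} for the following formulae. Write \(\nabla=\del+\delbar\) for the Chern connection on \(\End\mcE\), and \(\Delta=\nabla^*\nabla\). Set
\[\Phi_h=i\Lambda F_h-c\id,\]
where \(c\) is chosen so that \(\int\tr\Phi_h=0\). By Chern--Weil theory, \(c\) does not depend on \(h\). The K\"ahler identities give \(\delbar^*=-i\Lambda\del\) on \((0,1)\)-forms, and for an endomorphism \(u\) we have
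\begin{equation}
\label{eqn:kahler}
i\Lambda(\delbar\del-\del\delbar)u=\Delta u, \qquad i\Lambda(\delbar\del+\del\delbar)u=[\Phi_h,u].
\end{equation}
In particular, holomorphic endomorphisms of a Hermite--Einstein bundle are parallel. If \(f\) is Hermitian and positive definite, then the metric \(hf=h(f\,\cdot,\cdot)\) has curvature
\begin{equation}
\label{eqn:change}
F_{hf}=F_h+\delbar(f^{-1}\del f).
\end{equation}

\subsection{Linear elliptic theory}
\label{subsec:linear}

The scalar heat kernel \(H_t(x,y)\) of \(M\) is positive and symmetric, and there are \(C,\mu>0\) such that \(|H_t-1|\le Ce^{-\mu t}\) for \(t\ge1\) \cite[Chapter VI]{Cha84}. The \emph{Green's function}
\[G_0(x,y)=\int_0^\infty\big(H_t(x,y)-1\big)\,dt\]
has integral zero in each variable, and every smooth function \(w\) satisfies
\begin{equation}
\label{eqn:green}
w(x)=\int w+\int G_0(x,y)\,\Delta w(y)\,dy.
\end{equation}
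Since \(\int\Delta w=0\), this remains true if a constant is added to \(G_0\).

We also use the Sobolev and Rellich embeddings, and \(L^q\) and Schauder regularity for \(\Delta\) \cite[Appendix]{Bes87}. Lastly, for each integer \(q\ge2\), smooth endomorphisms satisfy the Gagliardo--Nirenberg inequality
\begin{equation}
\label{eqn:gn}
\|\nabla u\|_{L^{2q}}^2\le C\sup|u|\,\|u\|_{L^q_2}.
\end{equation}
Indeed, integrating by parts gives \(\int|\nabla u|^{2q}\le C\sup|u|\int|\nabla u|^{2q-2}|\nabla^2u|\), and H\"older's inequality does the rest. The facts in this paragraph are only applied to a fixed metric and connection, so the size of their constants is irrelevant.

\section{Perturbation of almost Hermite--Einstein metrics}
\label{sec:perturbation}

We keep the notation of Section \ref{sec:prelim}, and write \(\Phi=\Phi_h\).

\begin{theorem}
\label{thm:perturbation}
Let \(\Gamma\ge1\) and \(P>0\), and put \(L=2P+4\). Assume that
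\begin{enumerate}[(a)]
\item \(G_0\ge-\Gamma\),
\item \(\int|u|^2\le P\int|\nabla u|^2\) for all smooth Hermitian \(u\) with \(\int\tr u=0\),
\item \(\delta\coloneqq\Gamma\sup|\Phi|\le 1/(50L^2)\).
\end{enumerate}
Then there is a smooth Hermitian endomorphism \(u\), with \(\sup|u|\le4L\delta<1/2\), such that \(h(\id+u)\) is Hermite--Einstein.
\end{theorem}

Let \(G=G_0+\Gamma\). This kernel is nonnegative, and has integral \(\Gamma\) in each variable. For a function or endomorphism \(v\), and a smooth endomorphism \(u\), define norms
\[[v]_G=\sup_x\int G(x,y)|v(y)|\,dy, \qquad \|u\|_G=\max\Big\{\sup|u|,\ \big[|\nabla u|^2\big]_G^{1/2}\Big\}.\]
They satisfy
\begin{equation}
\label{eqn:norms}
\int|v|\le\Gamma\int|v|\le[v]_G\le\Gamma\sup|v|, \qquad \big[|\nabla u|\,|\nabla w|\big]_G\le\|u\|_G\|w\|_G.
\end{equation}
The lower bound on \([v]_G\) comes from averaging over \(x\), and the product bound is the Cauchy--Schwarz inequality for the measure \(G(x,y)\,dy\).

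\subsection{The linear estimate}

By (b), the kernel of \(\Delta\) on Hermitian endomorphisms is \(\R\id\). So for each smooth Hermitian \(v\) there is a unique smooth Hermitian \(u=\mcG v\) with
\[\Delta u=v-\bar v, \qquad \int\tr u=0, \qquad\text{where } \bar v=\Big(\frac1r\int\tr v\Big)\id.\]
Note that \(|\bar v|\le\int|v|\).

\begin{lemma}
\label{lem:linear}
We have \(\|\mcG v\|_G\le L[v]_G\).
\end{lemma}

\begin{proof}
Let \(u=\mcG v\). As \(\Delta|u|^2=2\langle u,\Delta u\rangle-2|\nabla u|^2\), Green's formula \eqref{eqn:green} for \(|u|^2\) reads
\[|u(x)|^2+2\int G(x,\cdot)|\nabla u|^2=\int|u|^2+2\int G(x,\cdot)\langle u,\Delta u\rangle.\]
By (b) and \eqref{eqn:norms}, \(\int|u|^2\le P\int\langle u,\Delta u\rangle\le P\sup|u|\,[\Delta u]_G\). Taking the supremum over \(x\) gives
\[\|u\|_G^2\le(P+2)\|u\|_G[\Delta u]_G.\]
Finally, \([\Delta u]_G\le[v]_G+\Gamma\int|v|\le2[v]_G\).
\end{proof}

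\subsection{The non-linear estimate}

Let \(u\) be Hermitian with \(\sup|u|\le1/2\), and put \(f=\id+u\). By \eqref{eqn:change},
\[f\Phi_{hf}=f\Phi+i\Lambda\delbar\del u-i\Lambda(\delbar u\wedge f^{-1}\del u),\]
and by \eqref{eqn:kahler}, \(2i\Lambda\delbar\del u=\Delta u+[\Phi,u]\). Let \(\nabla_j\) denote the derivatives along a unitary frame of \(T^{1,0}M\), so that \(|\nabla u|^2=2\sum_j|\nabla_ju|^2\). Then
\begin{equation}
\label{eqn:equation}
2f\Phi_{hf}=\Delta u+\mcN(u), \qquad \mcN(u)=2\Phi+u\Phi+\Phi u+2\sum_j(\nabla_ju)^*(\id+u)^{-1}\nabla_ju.
\end{equation}
The endomorphism \(\mcN(u)\) is Hermitian.

\begin{lemma}
\label{lem:nonlinear}
If \(u,w\) are smooth and Hermitian with \(\|u\|_G,\|w\|_G\le\rho\le1/2\), then
\[[\mcN(u)-\mcN(w)]_G\le(2\delta+6\rho)\|u-w\|_G.\]
\end{lemma}

\begin{proof}
In operator norm, \((\id+u)^{-1}\) and \((\id+w)^{-1}\) are bounded by \(2\), and their difference by \(4|u-w|\). Changing one factor at a time in \eqref{eqn:equation}, we get
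\[|\mcN(u)-\mcN(w)|\le2|\Phi||u-w|+2\big(|\nabla u|+|\nabla w|\big)|\nabla(u-w)|+4|\nabla u||\nabla w||u-w|.\]
By \eqref{eqn:norms}, the norm \([\,\cdot\,]_G\) of the right hand side is at most \((2\delta+4\rho+4\rho^2)\|u-w\|_G\).
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem \ref{thm:perturbation}]
Put \(\rho=4L\delta<1/2\), and consider \(T(u)=-\mcG\mcN(u)\) on the ball of smooth Hermitian \(u\) with \(\|u\|_G\le\rho\). By Lemmas \ref{lem:linear} and \ref{lem:nonlinear}, \(\|T(0)\|_G\le2L\delta=\rho/2\), and \(T\) is Lipschitz with constant
\[L(2\delta+6\rho)\le25L^2\delta\le1/2.\]
Thus \(T\) preserves the ball, and the iterates \(u_n=T^n(0)\) are Cauchy for \(\|\cdot\|_G\). In particular they converge uniformly to a Hermitian \(u\) with \(\sup|u|\le\rho\).

We next show that \(u\) is smooth. In this step, constants may depend on \((M,\omega,\mcE,h)\) in any way. Fix an integer \(q\ge2\) with \(q>\dim_\R M\), and let \(b_n=\|u_n\|_{L^q_2}\). The operator \(\mcG\) is bounded from \(L^q\) to \(L^q_2\), and \(|\mcN(u_n)|\le C(1+|\nabla u_n|^2)\). Writing \(u_n=u_m+(u_n-u_m)\) and applying \eqref{eqn:gn} to each summand, we obtain
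\[b_{n+1}\le C\big(1+\|\nabla u_n\|_{L^{2q}}^2\big)\le C'\big(1+b_m+\sup|u_n-u_m|\,b_n\big),\]
with \(C'\) independent of \(m\) and \(n\). Fix \(m\) so large that \(C'\sup|u_n-u_m|\le1/2\) for all \(n\ge m\). For these \(n\) we have \(b_{n+1}\le C'(1+b_m)+b_n/2\), so \((b_n)\) is bounded. The embedding \(L^q_2\subset C^1\) is compact, so \(u_n\to u\) in \(C^1\), and hence \(u=-\mcG\mcN(u)\). This means that \(u\in L^q_2\) and
\[\Delta u+\mcN(u)=\gamma\id\]
for some \(\gamma\in\R\). Now \(u\in C^{1,\beta}\) for some \(\beta\in(0,1)\), and \(\mcN(u)\) is a smooth function of \(u\) and \(\nabla u\). Repeated use of Schauder regularity shows that \(u\) is smooth.

By \eqref{eqn:equation}, \(f=\id+u\) satisfies \(2\Phi_{hf}=\gamma f^{-1}\). Since \(\int\tr\Phi_{hf}=0\) and \(\tr f^{-1}>0\), we must have \(\gamma=0\). Therefore \(hf\) is Hermite--Einstein.
\end{proof}

\section{Hermite--Einstein metrics on the total space}
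\label{sec:total-space}

We return to the setting of Section \ref{subsec:setup}, and assume (i)--(iii) of Theorem \ref{thm:main}. Throughout, \(k\ge1\) and \(s^2=\lambda k^{-1}\). Scaling the K\"ahler form does not affect the Hermite--Einstein condition, so we work with
\[\eta_k=k^{-1}\omega_k=k^{-1}\omega_X+\omega_B.\]
Its normalised volume measure is independent of \(k\). Its contraction operator and its norm on \(1\)-forms are
\[\Lambda_{\eta_k}=k\Lambda_V+\Lambda_H, \qquad |\theta|^2_{\eta_k}=k|\theta_V|^2+|\theta_H|^2.\]
Let \(\nabla_s\) and \(F_s\) be the Chern connection and curvature of \((\delbar_s,h)\). The fibrewise operators \(\delbar_V\) and \(\Delta_V\) are those of \(\nabla_0\). Unlabelled norms refer to the fixed metric \(\eta_1\), as do the error terms \(O(s^j)\), which hold in every \(C^l\)-norm.

\subsection{Expansion of the curvature}

The Einstein constant \(c_V\) of \(\mcE_b\) is topological, and so does not depend on \(b\).

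\begin{lemma}
\label{lem:expansion}
There is a smooth Hermitian endomorphism \(K\) with \(p(K)=-i\nu(a)\) such that
\[i\Lambda_VF_s=c_V\id+s^2K+O(s^3).\]
\end{lemma}

\begin{proof}
We have \(\nabla_s=\nabla_0+A_s\), where \(A_s=\alpha(s)-\alpha(s)^*\). Hence \(F_s=F_0+d_{\nabla_0}A_s+A_s\wedge A_s\), and the K\"ahler identities on the fibres give
\[i\Lambda_VF_s=c_V\id-\delbar_V^*\alpha_V(s)-\big(\delbar_V^*\alpha_V(s)\big)^*+i\Lambda_V(A_s\wedge A_s).\]
By (iii), there is no term linear in \(s\). On each fibre the two middle terms are orthogonal to parallel endomorphisms, so they are annihilated by \(p\). The coefficient \(K\) of \(s^2\) therefore satisfies \(p(K)=p(i\Lambda_V(A\wedge A))=-i\nu(a)\).
\end{proof}

\subsection{Approximate solutions}

Given \(\phi\in C^\infty(B,\R)\) and a smooth Hermitian endomorphism \(\tau\), both independent of \(k\), put
\[g_s=\exp(\phi\id+k^{-1}\tau), \qquad \delbar_s'=g_s\circ\delbar_s\circ g_s^{-1}.\]
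The Chern connection of \((\delbar_s',h)\) on \(E\) is
\begin{equation}
\label{eqn:connection}
\nabla_s'=\nabla_s+(\del\phi-\delbar\phi)\id+k^{-1}(\del_0\tau-\delbar_0\tau)+O(s^3).
\end{equation}
Let \(F_s'\) be its curvature, and let \(\Phi_k=i\Lambda_{\eta_k}F_s'-c\id\), where \(c\) is the Einstein constant for \(\eta_k\).

\begin{proposition}
\label{prop:approximate}
There exists \(\phi\) with the following property. For every \(\epsilon>0\) there is a \(\tau\) such that \(\sup|\Phi_k|\le\epsilon\) for all \(k\gg0\).
\end{proposition}

\begin{proof}
Let \(\psi=i\Lambda_HF_0+\lambda K\). The scalar term in \eqref{eqn:connection} changes the curvature only by its exterior derivative, which is pulled back from \(B\). So Lemma \ref{lem:expansion} and \eqref{eqn:kahler} give
\begin{equation}
\label{eqn:error}
i\Lambda_{\eta_k}F_s'=kc_V\id+\psi+(\Delta_B\phi)\id+\Delta_V\tau+O(s).
\end{equation}
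Write \(\psi=\chi\id+\psi_0\), where \(\chi(b)=r^{-1}\int_{X\times\{b\}}\tr\psi\), and choose \(\phi\) so that \(\chi+\Delta_B\phi\) is constant.

The family Hermite--Einstein equation says that \(p(\psi)=0\). Thus on each fibre \(\psi_0\) is orthogonal to \(H^0(X,\End\mcE_b)\), which is the kernel of \(\Delta_V\) there. For each \(b\), solve \(\Delta_V\tau_b=-\psi_0\) on \(X\times\{b\}\) with \(\tau_b\) Hermitian, and extend \(\tau_b\) to a smooth Hermitian endomorphism on \(X\times B\). As \(X\) is compact, \(|\psi_0+\Delta_V\tau_b|<\epsilon/4\) on \(X\times U_b\) for some neighbourhood \(U_b\) of \(b\). Take a finite subcover \((U_{b_j})\) of \(B\) and a subordinate partition of unity \((\zeta_j)\), and let \(\tau=\sum_j\zeta_j\tau_{b_j}\). Functions on \(B\) commute with \(\Delta_V\), so \(|\psi_0+\Delta_V\tau|<\epsilon/4\) everywhere.

For \(k\gg0\), the right hand side of \eqref{eqn:error} is now a constant multiple of \(\id\) plus a term \(v\) with \(\sup|v|\le\epsilon/2\). Hence \(\Phi_k=v-\bar v\) satisfies \(\sup|\Phi_k|\le\epsilon\).
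\end{proof}

\subsection{Perturbation to a genuine solution}

We now check that conditions (a) and (b) of Theorem \ref{thm:perturbation} hold uniformly in \(k\).

\begin{lemma}
\label{lem:green}
There is \(\Gamma\ge1\) such that for all \(k\ge1\), the Green's function of \(\eta_k\) is at least \(-\Gamma\).
\end{lemma}

\begin{proof}
The scalar Laplacian of \(\eta_k\) is \(k\Delta_X+\Delta_B\), so its heat kernel is \(H_t=H^X_{kt}H^B_t>0\). By Section \ref{subsec:linear} applied to \(X\) and \(B\), we have \(|H_t-1|\le Ce^{-\mu t}\) for \(t\ge1\), with \(C,\mu>0\) independent of \(k\ge1\). Thus \(\int_0^\infty(H_t-1)\,dt\ge-1-C/\mu\).
\end{proof}

\begin{lemma}
\label{lem:poincare}
There is \(P_0>0\) such that for all \(k\gg0\), and all smooth Hermitian \(u\) with \(\int\tr u=0\),
\[\int|u|^2\le P_0\int|\nabla_su|^2_{\eta_k}.\]
\end{lemma}

\begin{proof}
Suppose not. Then there are \(k_n\to\infty\) and Hermitian \(u_n\), with \(\int\tr u_n=0\) and \(\|u_n\|_{L^2}=1\), such that
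\begin{equation}
\label{eqn:small}
\lambda s_n^{-2}\|\nabla_{s_n,V}u_n\|^2_{L^2}+\|\nabla_{s_n,H}u_n\|^2_{L^2}\to0.
\end{equation}
As \(\nabla_s=\nabla_0+O(s)\), it follows that \(\|\nabla_0u_n\|_{L^2}\to0\). By Rellich's theorem, a subsequence converges in \(L^2\) to some \(u\) with \(\nabla_0u=0\), \(\int\tr u=0\) and \(\|u\|_{L^2}=1\). In particular, \(u\) is a smooth holomorphic endomorphism of \(\mcE\).

The vertical \((0,1)\)-part of \eqref{eqn:small} shows that
\[s_n^{-1}\delbar_Vu_n+[a_V,u]\to0\quad\text{in }L^2.\]
These two terms are \(L^2\)-orthogonal: since \(u\) is parallel, (iii) gives \(\delbar_V^*[a_V,u]=[\delbar_V^*a_V,u]=0\). Hence \([a_V,u]=0\). So \(u+t\id\in\Aut(\mcE,a_V)\) for large \(t\), and by (ii), \(u\) is a constant multiple of \(\id\). Then \(\int\tr u=0\) forces \(u=0\), which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take \(\Gamma\) and \(P_0\) from Lemmas \ref{lem:green} and \ref{lem:poincare}, and set \(P=4P_0\) and \(L=2P+4\). Fix any \(0<\epsilon\le1/(50L^2\Gamma)\), and then take \(\phi\) and \(\tau\) from Proposition \ref{prop:approximate}. For \(k\gg0\), the Hermitian bundle \((E,\delbar_s',h)\) over \((X\times B,\eta_k)\) satisfies (a) and (c) of Theorem \ref{thm:perturbation}.

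Scalar \(1\)-forms act trivially on \(\End E\), so \eqref{eqn:connection} gives \(\nabla_s'=\nabla_s+O(k^{-1})\) on \(\End E\). By Lemma \ref{lem:poincare}, every smooth Hermitian \(u\) with \(\int\tr u=0\) satisfies
\[\|u\|_{L^2}\le P_0^{1/2}\|\nabla_s'u\|_{L^2(\eta_k)}+C_\tau k^{-1/2}\|u\|_{L^2},\]
where \(C_\tau\) is independent of \(k\) and \(u\). Once \(C_\tau k^{-1/2}\le1/2\), this is (b) with our choice of \(P\).

Theorem \ref{thm:perturbation} now provides a Hermite--Einstein metric \(h(\id+u_k)\) on \((E,\delbar_s')\), with \(\sup|u_k|\le4L\Gamma\epsilon\). Pulling it back by the holomorphic isomorphism \(g_s\colon(E,\delbar_s)\to(E,\delbar_s')\), we find that
\[h_k=h\,g_s(\id+u_k)g_s\]
is a Hermite--Einstein metric on \((E,\delbar_s)\) with respect to \(\eta_k\), and so with respect to \(\omega_k\).

Finally, \(g_s\to e^\phi\id\), so \(\sup|e^{-2\phi}h^{-1}h_k-\id|\le5L\Gamma\epsilon\) for all \(k\) beyond a threshold depending on \(\epsilon\). None of \(\phi\), \(L\), \(\Gamma\) depends on \(\epsilon\). Letting \(\epsilon\) tend to zero sufficiently slowly as \(k\to\infty\), we obtain metrics \(h_k\) which converge uniformly to \(e^{2\phi}h\).
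\end{proof}

\subsection{The gauge-fixing condition}

The following example plays no part in the proof. It shows that (iii) cannot be deleted from Theorem \ref{thm:main}, because \(\nu(a)\) can be non-zero for a trivial deformation.

\begin{example}
\label{ex:gauge}
Let \(S\) be a non-trivial flat unitary line bundle on an elliptic curve \(X\), and let \(B=\mathbb P^1\) with the Fubini--Study metric. Take \(\mcE=\mcL\oplus\mcO\) with its standard metric, where \(\mcL=S\boxtimes\mcO(-1)\). Then \(H^0(X,\End\mcE_b)\) consists of the constant diagonal matrices, and \(i\Lambda_HF_0=\diag(-\kappa,0)\) for a constant \(\kappa>0\).

Let \(t_0,t_1\) be the smooth sections of \(\mcO(-1)\subset\C^2\) given by orthogonally projecting the standard basis, so that \(|t_0|^2+|t_1|^2=1\). Choose smooth sections \(f_0,f_1\) of \(S\) such that \(\delbar f_0,\delbar f_1\) are \(L^2\)-orthonormal. Regard \(\xi=f_0t_0+f_1t_1\colon\mcO\to\mcL\) as a nilpotent endomorphism of \(E\), and set
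\[\delbar_s=(\id+s\xi)^{-1}\circ\delbar_0\circ(\id+s\xi)=\delbar_0+sa, \qquad a=\delbar_0\xi.\]
On every fibre \(\int|a_V|^2=1\), so (ii) holds. Moreover \(i\Lambda_V(A\wedge A)=|a_V|^2\diag(1,-1)\), so \(-i\nu(a)=\diag(1,-1)\), and (i) holds with \(\lambda=\kappa/2\). However, \((E,\delbar_s)\cong\mcL\oplus\mcO\) is a sum of line bundles of different \(\omega_k\)-degrees, and so has no Hermite--Einstein metric.
\end{example}

\end{document}
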